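\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{exm}{Example}

\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}

\title[Braid moves in a random reduced word]{Braid moves in a random reduced word:\\ a proof of Reiner's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner showed that a random reduced word for the longest permutation admits, on average, exactly one braid move. He conjectured a formula for the variance, and he conjectured that the number of moves is asymptotically Poisson. We prove both conjectures by means of the branching rule for hook lengths. We also find where in the word the moves occur, and we use shifted tableaux to obtain a Poisson limit in type $B$.
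\end{abstract}

\maketitle

\section{Introduction}

Let $s_i\in S_n$ be the transposition of $i$ and $i+1$, and compose permutations from right to left. A \emph{reduced word} for $w\in S_n$ is a shortest word $a_1\cdots a_m$ with $w=s_{a_1}\cdots s_{a_m}$. We call $m$ the \emph{length} of $w$ and write $\Red(w)$ for the set of these words. The longest permutation $w_0=n\cdots21$ has length $N=\binom n2$.

A reduced word has a \emph{braid} at \emph{time} $k$ if $a_k=a_{k+2}$. In that case $\{a_k,a_{k+1}\}=\{j,j+1\}$ for some $j$, the \emph{height} of the braid. Braids are the places where the braid (or Yang--Baxter) move $s_js_{j+1}s_j=s_{j+1}s_js_{j+1}$ can be applied. Let $X_n$ be the number of braids in a uniformly random element of $\Red(w_0)$.

For example, there are $16$ reduced words when $n=4$. The words $132132$, $213213$, $231231$, $312312$ have no braid, the words $123212$, $212321$, $232123$, $321232$ have two, and the other eight have one. So $X_4$ has mean $1$ and variance $1/2$.

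\medskip

In 2005, Reiner \cite{rei} proved that $\EE X_n=1$ for all $n\ge3$. He ended his note with two conjectures: that $X_n$ tends to a Poisson variable, and that its variance is $(N-4)/(N-2)$. Tenner then computed the mean in type $B$ \cite{tenB} and the mean number of commutations \cite{tenC}. Schilling, Thi\'ery, White and Williams \cite{stww} found a commutation class on which the mean number of braids is again $1$. Under the name of random sorting networks \cite{ahrv}, random elements of $\Red(w_0)$ have been studied in depth, and both their local limit \cite{adhv,gr} and their global limit \cite{dau} are known. We know of no earlier proof of either conjecture.

\medskip

Our main results confirm both. Write $\Po(x)$ for the Poisson law with mean $x$, and $d(\cdot,\cdot)$ for total variation distance. The letter $C$ denotes absolute constants, which may change from line to line.

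\begin{thm}\label{variance}
For every $n\ge4$,
$$\Var X_n=\frac{\binom n2-4}{\binom n2-2}.$$
\end{thm}

\begin{thm}\label{poisson}
We have $d(X_n,\Po(1))\le Cn^{-1/2}$. In particular, $\PP(X_n=i)\to1/(e\cdot i!)$ for every $i\ge0$.
\end{thm}

The proofs go through tableaux. For a partition $\lambda$ of $m$, let $h_{\s z}$ be the hook length of a square $\s z$ of its diagram, and let $H(\lambda)=\prod h_{\s z}$. The number of standard Young tableaux of shape $\lambda$ is $f_\lambda=m!/H(\lambda)$ \cite{frt}. Given a corner $\s c$, \emph{shade} the other squares in its row and its column. Then
\begin{equation}\label{branch}
\frac{f_{\lambda-\s c}}{f_\lambda}=\frac1m\prod_{\s z\text{ shaded}}\Big(1+\frac1{h_{\s z}-1}\Big).
\end{equation}
The \emph{branching rule} says that these numbers add up to $1$. Greene, Nijenhuis and Wilf \cite{gnw} proved it with the hook walk, and Sagan \cite{sag} did the same for shifted shapes. Ciocan-Fontanine, Konvalinka and Pak \cite{ckp} gave a bijective proof, and Konvalinka \cite{kon} gave one for shifted shapes. In \cite{kon}, the terms of the product are recorded by dots, which are then erased one at a time in a reversible way.

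As in \cite{kon}, we compare a shape with slightly smaller ones, so that only shaded squares matter. This gives the exact law of the two letters that follow a braid. It also shows that braids of distant heights hardly interact, since only four squares are shaded for both. We also study marked objects by reversibly erasing the marks, which we call dots as in \cite{kon}. Our marks sit on braids, and our erasing map, which differs from that of \cite{kon}, scatters the three letters of a braid among the letters that commute with them.

\medskip

The plan is as follows. Section \ref{staircase} applies the branching rule to the staircase. Section \ref{arbitrary} gives a formula for the mean number of braids of an arbitrary permutation. Theorem \ref{variance} is proved in Section \ref{var}, and Theorem \ref{poisson} in Section \ref{erase}. Section \ref{comparison} compares the proofs with earlier work. Section \ref{variants} contains two variants, a Poisson process limit and a theorem in type $B$. Section \ref{final} lists some questions.

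\section{The branching rule for the staircase}\label{staircase}

Assume $n\ge4$. The staircase $\delta=(n-1,\ldots,2,1)$ has $N$ squares, and its square $(i,j)$ has hook length $2(n-i-j)+1$. Its corners are $\s c_j=(n-j,j)$ for $1\le j\le n-1$. Let $\s e_j=(n-j-1,j)$ be the square above $\s c_j$ and to the left of $\s c_{j+1}$. We use the \emph{ribbons}
$$R^1_j=\{\s c_j\},\qquad R^3_j=\{\s c_j,\s e_j,\s c_{j+1}\},\qquad R^5_j=R^3_j\cup R^3_{j+1}.$$
Put
$$(x)_k=x(x-1)\cdots(x-k+1),\qquad \omega_k(l)=\prod_{i=1}^l\Big(1+\frac k{2i}\Big).$$
For fixed $k$ we have $\omega_k(l)\sim l^{k/2}/\Gamma(1+k/2)$ as $l\to\infty$. In particular, $\omega_k(l)\le C(l+1)^{k/2}$ for $k\le5$.

\begin{lemma}\label{one}
Let $R$ be a ribbon with $k\in\{1,3,5\}$ squares, with $l$ corners of $\delta$ to its left and $r$ corners to its right. Then
$$(N)_k\,\frac{f_{\delta-R}}{f_\delta}=\frac{H(\delta)}{H(\delta-R)}=\kappa_k\,\omega_k(l)\,\omega_k(r),$$
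where $\kappa_1=1$, $\kappa_3=3$ and $\kappa_5=45$.
\end{lemma}

\begin{proof}
Write $k=2t-1$, and shade the $t$ rows and $t$ columns that meet $R$. No hook outside them changes. The lowest shaded row loses one square and the others lose two. So in the $i$-th column to the left of $R$, the shaded hook lengths $2i+1,2i+3,\ldots,2i+k$ become $2i$ and $2i+1,2i+3,\ldots,2i+k-2$. This column contributes $(2i+k)/2i$, and the $l$ columns together contribute $\omega_k(l)$. In the same way, the rows above $R$ contribute $\omega_k(r)$. The squares in both a shaded row and a shaded column form the shape $1$, $21$ or $321$. It shrinks to $\emptyset$, $\emptyset$ or $1$, and contributes $\kappa_k$.
\end{proof}

For ribbons $R,R'$ of sizes $k,k'$ with no row or column in common, let
$$\gamma(R,R')=\frac{H(\delta-R)\,H(\delta-R')}{H(\delta)\,H(\delta-R-R')}.$$
Then
\begin{equation}\label{interact}
\frac{f_{\delta-R-R'}}{f_{\delta-R}}=\frac{(N)_{k'}}{(N-k)_{k'}}\cdot\gamma(R,R')\cdot\frac{f_{\delta-R'}}{f_\delta}.
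\end{equation}

\begin{lemma}\label{two}
If $|j-j'|\ge3$ and $\Delta=2|j-j'|$, then $\gamma(R^3_j,R^3_{j'})=\Delta^2/(\Delta^2-9)$. If $i\in\{j-1,j+2\}$, then $\gamma(R^3_j,R^1_i)=8/5$.
\end{lemma}

\begin{proof}
Only the squares shaded for both ribbons contribute. If the hook of such a square has length $h$ and contains $u$ squares of $R$ and $v$ squares of $R'$, the contribution is
$$\frac{(h-u)(h-v)}{h(h-u-v)}.$$
In the first case, the triples $(h,u,v)$ are $(\Delta-1,1,1)$, $(\Delta+1,1,2)$, $(\Delta+1,2,1)$ and $(\Delta+3,2,2)$. In the second case, they are $(3,1,1)$ and $(5,2,1)$. Multiplying gives the result.
\end{proof}

\subsection*{From tableaux to words}

Take a standard tableau $T$ of shape $\delta$ and repeat the following step $N$ times. The largest entry lies in some corner $\s c_j$. Record the letter $j$ and delete the entry. Move into the hole the larger of the entries above it and to its left (or the only such entry), and continue until the hole reaches $(1,1)$. Fill it with a number smaller than all the others. Edelman and Greene \cite{eg} proved that the recorded word $a_1\cdots a_N$ lies in $\Red(w_0)$, and that this map is a bijection.

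Let $\s z_k$ be the square of the original tableau $T$ that contains $N+1-k$. An entry in a corner cannot move before it is deleted. Therefore
\begin{equation}\label{first}
\text{the letter $j$ first occurs at time $k$}\iff\s z_k=\s c_j.
\end{equation}
In particular, $a_k$ repeats an earlier letter if and only if $\s z_k$ is not a corner of $\delta$. In the sequence $\s z_1,\s z_2,\ldots$, the square $\s e_i$ comes after both $\s c_i$ and $\s c_{i+1}$. Every other non-corner comes after at least two of the squares $\s e_i$.

\medskip

From now on, $a_1\cdots a_N$ is uniformly random. Since $s_iw_0=w_0s_{n-i}$, the rotation $a_1\cdots a_N\mapsto a_2\cdots a_N(n-a_1)$ permutes $\Red(w_0)$. So if we extend the word by $a_{k+N}=n-a_k$, we get a stationary sequence. Let $B_k$ be the event $a_k=a_{k+2}$, and let $B_{k,j}$ be the event that there is a braid of height $j$ at time $k$. Put
$$\pi_j=\PP(B_{1,j})=\PP(B_{k,j}),\qquad \PP_j=\PP(\,\cdot\mid B_{1,j}).$$

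By \eqref{first}, $B_{1,j}$ holds if and only if $\{\s z_1,\s z_2\}=\{\s c_j,\s c_{j+1}\}$ and $\s z_3$ is not a corner of $\delta$. This means that $\{\s z_1,\s z_2,\s z_3\}=R^3_j$. So under $\PP_j$, the rest of $T$ is a uniformly random tableau of shape $\delta-R^3_j$. With
$$l=j-1,\qquad r=n-2-j,$$
Lemma \ref{one} gives
\begin{equation}\label{pi}
\pi_j=\frac{2f_{\delta-R^3_j}}{f_\delta}=\frac{6\,\omega_3(l)\,\omega_3(r)}{(N)_3}.
\end{equation}

The next lemma is the input for Theorem \ref{variance}, and the one after it is the input for Theorem \ref{poisson}.

\begin{lemma}\label{next}
Let $D=(N-3)(N-4)$. If $x,y\notin\{j,j+1\}$, then under $\PP_j$ the pair $(a_4,a_5)$ is equally likely to be $(x,y)$ and $(y,x)$. Its only other possible values are $(j+2,j+1)$ and $(j-1,j)$, and their respective probabilities are
$$\alpha_+=\frac{6r(2l+5)}{5D},\qquad \alpha_-=\frac{6l(2r+5)}{5D}.$$
\end{lemma}

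\begin{proof}
For distinct $x,y\notin\{j,j+1\}$, we have $(a_4,a_5)=(x,y)$ if and only if $(\s z_4,\s z_5)=(\s c_x,\s c_y)$. Exchanging the entries of these two corners proves the first statement.

A reduced word in the letters $j,j+1$ has length at most $3$. Hence $a_4\notin\{j,j+1\}$, and if $a_5\in\{j,j+1\}$, then $|a_4-a_5|=1$. This leaves the two stated pairs. The pair $(j+2,j+1)$ occurs if and only if $\s z_4=\s c_{j+2}$ and $\s z_5$ is not a corner of $\delta$, that is, $\s z_5=\s e_{j+1}$. So for $r\ge1$, Lemma \ref{one} gives
$$\alpha_+=\frac{f_{\delta-R^5_j}}{f_{\delta-R^3_j}}=\frac{15}D\cdot\frac{\omega_5(l)}{\omega_3(l)}\cdot\frac{\omega_5(r-1)}{\omega_3(r)}=\frac{15}D\cdot\frac{2l+5}5\cdot\frac{2r}5.$$
For $r=0$ there is no letter $j+2$, and $\alpha_+=0$. The formula for $\alpha_-$ follows in the same way from the ribbon $R^5_{j-1}$.
\end{proof}

\begin{lemma}\label{estimates}
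The following estimates hold.
\begin{enumerate}
\item[(E1)] $\pi_j\le Cn^{-3}$.
\item[(E2)] If $|j-j'|\ge3$, then $\PP(B_{1,j}\cap B_{4,j'})\le\pi_j\pi_{j'}\big(1+C|j-j'|^{-2}\big)$.
\item[(E3)] Under $\PP_j$, the probability that $j-1$ or $j+2$ occurs among $a_1,\ldots,a_L$ is at most $CL/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{one}, $f_{\delta-R}/f_\delta\le Cn^{-k}$ for a ribbon with $k$ squares. This gives (E1).

The event in (E2) forces $\{\s z_4,\s z_5,\s z_6\}=R^3_{j'}$, so its probability is at most $4f_{\delta-R^3_j-R^3_{j'}}/f_\delta$. Now use \eqref{interact}, Lemma \ref{two}, and the bound $(N)_3/(N-3)_3\le1+Cn^{-2}$.

For (E3), let $\lambda=\delta-R^3_j$, and let $\s c$ be $\s c_{j-1}$ or $\s c_{j+2}$. A standard tableau of shape $\lambda$ is determined by its entry in $\s c$ and the relative order of the other entries. So $\s c$ holds any given number with probability at most $f_{\lambda-\s c}/f_\lambda$. By \eqref{interact} and Lemma \ref{two}, this is at most $C/n$. Now apply \eqref{first}.
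\end{proof}

\section{Braids for an arbitrary permutation}\label{arbitrary}

Call three letters $xyz$ \emph{monotone} if $x<y<z$ or $x>y>z$. Write $[P]=1$ if the statement $P$ is true, and $[P]=0$ otherwise. Define
$$\phi(x,y)=\begin{cases}(y-x)(x+y-n)&\text{if }|x-y|=1,\\0&\text{otherwise.}\end{cases}$$
Note that
\begin{equation}\label{phisym}
\phi(y,x)=-\phi(x,y)=\phi(n-y,n-x).
\end{equation}
The following lemma lets us trade braids for monotone triples, at the cost of a telescoping term.

\begin{lemma}\label{local}
For every permutation $v$ of length $3$,
$$\sum_{xyz\in\Red(v)}\big([x=z]+3\,[xyz\text{ is monotone}]-1\big)=\sum_{xyz\in\Red(v)}\big(\phi(y,z)-\phi(x,y)\big).$$
\end{lemma}

\begin{proof}
If $v=s_js_{j+1}s_j$, both terms on the left vanish, and the two terms on the right cancel. Otherwise the three letters are distinct.

If no two of them are consecutive integers, there are six words, two of them monotone, and both sides are $0$.

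If exactly two are consecutive, the words are $zxy$, $xzy$ and $xyz$, where $|x-y|=1$. Exactly one of them is monotone, so the left side is $0$. The right side is $\phi(x,y)-\phi(x,y)=0$.

Finally, let the letters be $i-1,i,i+1$, and note that $\phi(i,i+1)-\phi(i-1,i)=2$. If $i$ is the second letter, then $v$ has one reduced word, which is monotone, and both sides are $2$. If $i$ is the first or the last letter, then $v$ has two reduced words, neither of them monotone, and both sides are $-2$.
\end{proof}

To count monotone triples we need two classical results. The \emph{shape} of $w$ is the partition obtained by sorting the numbers $|\{i'>i\colon w(i')<w(i)\}|$ for $1\le i\le n$. Suppose that $w$ avoids the pattern $2143$ and has shape $\lambda$. Stanley \cite{sta} proved that for every set $A$, the number of words $b\in\Red(w)$ with $\{k\colon b_k<b_{k+1}\}=A$ equals the number of standard tableaux of shape $\lambda$ with descent set $A$.

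Next, put $M(\lambda)=\sum_{(i,j)\in\lambda}(j-i)^2$. For $\lambda\vdash m$ with $m\ge3$, let $\chi_\lambda$ be the value on a $3$-cycle of the irreducible character indexed by $\lambda$. Frobenius's formula (see \cite{ing}) says that
\begin{equation}\label{frob}
\frac{(m)_3}{3}\cdot\frac{\chi_\lambda}{f_\lambda}=M(\lambda)-\binom m2.
\end{equation}

\begin{prop}\label{mean}
Let $w$ have length $m\ge3$, and let $b_1\cdots b_m$ be uniformly random in $\Red(w)$. Its expected number of braids is
$$\sum_{k=1}^{m-2}\big(1-3\,\PP(b_kb_{k+1}b_{k+2}\text{ is monotone})\big)+\EE\phi(b_{m-1},b_m)-\EE\phi(b_1,b_2).$$
If $w$ avoids $2143$ and has shape $\lambda$, then the sum over $k$ equals $3-6M(\lambda)/(m)_2$.
\end{prop}

\begin{proof}
Given all the other letters, $b_kb_{k+1}b_{k+2}$ is a uniformly random reduced word for some permutation of length $3$. Apply Lemma \ref{local}, take expectations, and sum over $k$. This proves the first statement.

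Now let $w$ avoid $2143$. By Stanley's theorem, the words that are monotone at time $k$ are as many as the tableaux of shape $\lambda$ in which $k$ and $k+1$ are both non-descents or both descents. The two kinds of tableaux are counted by the Kostka numbers $K_{\lambda,\mu}$ and $K_{\lambda',\mu}$, where $\mu=(1^{k-1},3,1^{m-k-2})$. These are the multiplicities of the trivial and the sign character of $S_3$ in the restriction of the character indexed by $\lambda$. Their sum is $(f_\lambda+2\chi_\lambda)/3$. So each of the $m-2$ summands equals $-2\chi_\lambda/f_\lambda$, and \eqref{frob} finishes the proof.
\end{proof}

\begin{exm}
The antidiagonal of $\delta$ with $t$ squares contributes $(t^3-t)/3$ to $M(\delta)$. Hence
\begin{equation}\label{Mdelta}
M(\delta)=\frac{N(N-1)}3.
\end{equation}
For $w=w_0$, the two terms with $\phi$ cancel by stationarity, and we recover Reiner's theorem: $\EE X_n=3-2=1$. Equivalently,
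\begin{equation}\label{total}
\sum_j\pi_j=\frac1{N-2}.
\end{equation}
\end{exm}

\section{The variance}\label{var}

We now apply Proposition \ref{mean} to the part of the word that follows an initial braid. The answer does not depend on the height of that braid.

\begin{prop}\label{conditional}
For $n\ge4$ and $1\le j\le n-2$,
$$2\,\PP_j(B_3)+\sum_{k=4}^{N-2}\PP_j(B_k)=1.$$
\end{prop}

\begin{proof}
Under $\PP_j$, the word $a_1a_2a_3$ is equally likely to be either braid of height $j$. Independently, $a_4\cdots a_N$ is uniformly random in $\Red(w)$, where
$$w=s_js_{j+1}s_jw_0=n,\ldots,j+3,\ j,\ j+1,\ j+2,\ j-1,\ldots,1.$$
Lemma \ref{next} therefore gives
\begin{equation}\label{overlap}
2\,\PP_j(B_3)=\alpha_++\alpha_-.
\end{equation}

The permutation $w$ avoids $2143$ and has shape $\lambda=\delta-R^3_j$. Put $y=l-r=2j+1-n$. On the squares of $R^3_j$, the column index minus the row index takes the values $y-1,y,y+1$. By \eqref{Mdelta},
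$$6M(\lambda)=2N(N-1)-18y^2-12.$$

Since $w_0w^{-1}w_0=w$, the set $\Red(w)$ is preserved when we reverse each word and replace every letter $x$ by $n-x$. By \eqref{phisym}, it follows that $\EE_j\phi(a_{N-1},a_N)=-\EE_j\phi(a_4,a_5)$. In the last expectation, the pairs that avoid $j$ and $j+1$ cancel, by Lemma \ref{next} and \eqref{phisym}. Thus
$$\EE_j\phi(a_4,a_5)=-(y+2)\alpha_++(y-2)\alpha_-.$$
By Proposition \ref{mean} and \eqref{overlap}, the quantity to be computed is
\begin{equation}\label{sum}
3-\frac{6M(\lambda)}D+5(\alpha_++\alpha_-)-2y(\alpha_--\alpha_+).
\end{equation}

We have $l+r=n-3$, so $(l+r)^2+5(l+r)=2(N-3)$. Also $4lr=(l+r)^2-y^2$. The formulas of Lemma \ref{next} now give
\begin{align*}
5D(\alpha_++\alpha_-)&=24lr+30(l+r)=12(N-3)-6y^2,\\
D(\alpha_--\alpha_+)&=6y.
\end{align*}
The terms with $y^2$ in \eqref{sum} cancel, and what remains is
$$3+\frac{-2N(N-1)+12+12(N-3)}{D}=3-\frac{2(N-3)(N-4)}D=1.\qedhere$$
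\end{proof}

\begin{exm}
Take $n=5$ and $j=2$. Then $\lambda=4111$, $M(\lambda)=28$, $D=42$, $y=0$ and $\alpha_+=\alpha_-=1/5$. The $20$ reduced words for $w=52341$ contain $12$ braids in all, and the proposition reads $2/5+12/20=1$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{variance}]
Let $g(t)=\PP(B_1\cap B_{1+t})$. Since $B_{N+1}=B_1$, stationarity gives $g(t)=g(N-t)$. Also $g(1)=0$, because no word $xyxy$ is reduced. Multiply Proposition \ref{conditional} by $\pi_j$ and sum over $j$. By \eqref{total} and $g(2)=g(N-2)$, we get
$$\sum_{t=2}^{N-2}g(t)=\frac1{N-2}.$$
There are $N-2-t$ pairs of times in $\{1,\ldots,N-2\}$ at distance $t$. Using the symmetry of $g$ once more,
\begin{align*}
\EE X_n(X_n-1)&=2\sum_{t=2}^{N-2}(N-2-t)\,g(t)\\
&=\sum_{t=2}^{N-2}\big((N-2-t)+(t-2)\big)\,g(t)=\frac{N-4}{N-2}.
\end{align*}
Since $\EE X_n=1$, this is also the variance.
\end{proof}

\section{Erasing the dots}\label{erase}

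With a view to Section \ref{variants}, we work in greater generality. Let $S$ be any set of pairs $(k,j)$ with $1\le k\le N-2$ and $1\le j\le n-2$. Let $X(S)$ be the number of $(k,j)\in S$ for which $B_{k,j}$ holds.

Fix an integer $L$ with $6\le L\le n$, and put
$$\eta=\frac1L+\frac Ln.$$
Cut the word into $\lfloor N/L\rfloor$ consecutive \emph{windows} of $L$ letters, followed by a remainder. Let $v_t$ be the permutation represented by window $t$, and let $\VV=(v_1,v_2,\ldots)$. Given $\VV$, the windows are independent, and window $t$ is uniformly distributed on $\Red(v_t)$.

\subsection*{Triangles}

Call a height $j$ a \emph{triangle} of window $t$ if the window contains neither $j-1$ nor $j+2$, and contains exactly three letters from $\{j,j+1\}$. These three letters commute with all the others in the window. So $j$ is a triangle if and only if $v_t=s_js_{j+1}s_jv'$, where $v'$ is a product of generators $s_i$ with $i\notin\{j-1,j,j+1,j+2\}$. In particular, the set $\TT_t$ of triangles depends only on $v_t$. Distinct triangles differ by at least $3$.

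The reduced words for $v_t$ are then all the shuffles of a braid of height $j$ with a reduced word for $v'$. Thus, given $\VV$, the letters of a triangle occupy a uniformly random $3$-subset of the window. In the same way, two triangles occupy a uniformly random pair of disjoint $3$-subsets.

Put a \emph{dot} on each triangle whose letters are adjacent, so that they form a braid. Given $\VV$, one specified triangle is dotted with probability $p$, and two specified triangles of the same window are both dotted with probability $p'$, where
\begin{equation}\label{pp}
p=\frac{L-2}{\binom L3}=\frac6{(L)_2},\qquad p'=\frac{(L-4)(L-5)}{\binom L3\binom{L-3}3}=\frac{36}{(L)_4}\ge p^2.
\end{equation}

To \emph{erase} a dot, choose a $3$-subset of the window and move the three letters there, keeping their order and the order of the other letters. This step is reversible, and it turns our estimates for braids into estimates for triangles.

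\begin{lemma}[Erasing the dots]\label{triangles}
There are numbers $\varepsilon_j$ with $0\le\varepsilon_j\le CL/n$ such that, for all $t$ and all $j\ne j'$,
\begin{align*}
\PP(j\in\TT_t)&=\binom L3\pi_j(1-\varepsilon_j),\\
\PP(j,j'\in\TT_t)&\le\binom L3^2\pi_j\pi_{j'}\big(1+C|j-j'|^{-2}\big).
\end{align*}
\end{lemma}

\begin{proof}
By stationarity we may take $t=1$. Consider pairs consisting of a $3$-subset of the first window and a word with a dotted triangle $j$ at time $1$. Erasing the dot is a bijection from these pairs to the words with $j\in\TT_1$. Hence
$$\PP(j\in\TT_1)=\binom L3\pi_j\,\PP_j(j\in\TT_1).$$
Suppose that $B_{1,j}$ holds and that the window contains neither $j-1$ nor $j+2$. Then it contains no further letter $j$ or $j+1$, since the word is reduced. So the first formula follows from (E3).

For the second we may assume $|j-j'|\ge3$. Erasing two dots in turn shows that
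$$\PP(j,j'\in\TT_1)\le\binom L3\binom{L-3}3\PP(B_{1,j}\cap B_{4,j'}),$$
and (E2) applies.
\end{proof}

\subsection*{A mixture of Poisson laws}

Let $X'$ be the number of braids counted by $X(S)$ that are dotted triangles. Call a time $k$ \emph{inner} if $k,k+1,k+2$ lie in a single window, and denote that window by $t(k)$. With $S_k=\{j\colon(k,j)\in S\}$, define
\begin{equation}\label{Lambda}
\Lambda=\EE(X'\mid\VV)=\binom L3^{-1}\sum_{k\text{ inner}}|\TT_{t(k)}\cap S_k|.
\end{equation}
The inequalities used in the next proof are standard in Poisson approximation; see \cite{bhj}.

\begin{prop}\label{mixture}
We have $0\le\EE X(S)-\EE\Lambda\le C\eta$, and
$$d\big(X(S),\Po(\EE X(S))\big)\le C\eta+\Var\Lambda.$$
\end{prop}

\begin{proof}
At most $2N/L+L$ times are not inner, and $\sum_j\pi_j\le Cn^{-2}$ by (E1). By \eqref{Lambda} and Lemma \ref{triangles},
$$\EE\big(X(S)-X'\big)\le\Big(\frac{2N}L+L\Big)\sum_j\pi_j+N\sum_j\pi_j\varepsilon_j\le C\eta.$$
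Since $X'\le X(S)$, this proves the first statement. It also shows that $\PP(X'\ne X(S))\le C\eta$.

Fix a set $A$ of nonnegative integers, and let $\psi(x)$ be its probability under $\Po(x)$. The first two derivatives of $\psi$ are the expectations of the first two finite differences of the indicator of $A$. Hence $|\psi'|\le1$ and $|\psi''|\le2$.

If $Z$ is a random nonnegative integer with mean $\mu$, then
\begin{equation}\label{lecam}
d(Z,\Po(\mu))\le\mu^2+\EE Z(Z-1).
\end{equation}
To see this, put $q=\PP(Z\ge1)$ and pass from $Z$ to $\min(Z,1)$, then to $\Po(q)$, then to $\Po(\mu)$. The three distances are at most $\PP(Z\ge2)$, $q^2$ and $\mu-q$. The second is at most $\mu^2$, and each of the other two is at most $\frac12\EE Z(Z-1)$.

Given $\VV$, the variable $X'$ is a sum of independent contributions, one from each window. Apply \eqref{lecam} to each of them. Total variation distance is subadditive for independent sums, so by \eqref{pp},
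$$\big|\PP(X'\in A\mid\VV)-\psi(\Lambda)\big|\le(p^2+p')\sum_t|\TT_t|^2.$$
Lemma \ref{triangles} and (E1) give $\EE|\TT_t|^2\le C(L^3n^{-2}+L^6n^{-4})$. There are at most $n^2/L$ windows, and $p^2+p'\le CL^{-4}$. Therefore
$$|\PP(X'\in A)-\EE\psi(\Lambda)|\le C(L^{-2}+Ln^{-2})\le C\eta.$$
Taylor's formula gives $|\EE\psi(\Lambda)-\psi(\EE\Lambda)|\le\Var\Lambda$. Finally, the first statement gives $|\psi(\EE\Lambda)-\psi(\EE X(S))|\le C\eta$. Adding the four errors completes the proof.
\end{proof}

It remains to show that $\Lambda$ is nearly constant. This is forced by the exact value of the variance.

\begin{proof}[Proof of Theorem \ref{poisson}]
Let $S$ consist of all pairs, and let $K=\sum_t|\TT_t|$. Then $X(S)=X_n$ and $\Lambda=pK$. Given $\VV$, any two of the $K$ triangles are both dotted with probability at least $p^2$, by \eqref{pp} and the independence of the windows. Hence
$$\EE\big(X'(X'-1)\mid\VV\big)\ge p^2K(K-1)=\Lambda^2-p\Lambda.$$
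Since $X'\le X_n$, Theorem \ref{variance} yields
$$\EE\Lambda^2\le\EE X_n(X_n-1)+p\,\EE\Lambda\le1+p.$$
By Proposition \ref{mixture}, $(\EE\Lambda)^2\ge2\,\EE\Lambda-1\ge1-C\eta$. So $\Var\Lambda\le C\eta$, and the same proposition gives $d(X_n,\Po(1))\le C\eta$. For $n\ge36$, take $L=\lceil\sqrt n\,\rceil$. Smaller $n$ are covered by enlarging $C$.
\end{proof}

\section{Comparison with Reiner's proof}\label{comparison}

The use of the rotation, the shape $\delta-R^3_j$ and, in an equivalent form, formula \eqref{pi} are all due to Reiner \cite{rei}. He obtains the mean by summing \eqref{pi} over $j$. The difficulty with higher moments is that the rotation can bring only one braid to the front. A second braid then sits deep inside the word, where its probability is no longer given by a ratio of hook products. Lemma \ref{local} gets around this. It replaces the sum over all times of the second braid by a descent statistic and by terms that involve only the letters next to the first braid.

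The lemma has an algebraic reading. Let $u_i$ be the generators of the nilCoxeter algebra, and let $p_3(u)$ be the third power sum in the sense of Fomin and Greene \cite{fg}. The lemma says that $p_3(u)+\sum_iu_iu_{i+1}u_i$ is the commutator of $\sum_iu_i$ with $\frac12\sum\phi(x,y)u_xu_y$.

Observation \eqref{first} is also used in work on random sorting networks; see \cite{agh,gr}. The local limit theorems \cite{adhv,gr} describe a bounded range of heights during about $n$ steps. Such a region contains a braid with probability $O(n^{-2})$, so they do not by themselves determine the law of $X_n$.

\section{Variants and shifted tableaux}\label{variants}

Proposition \ref{mixture} can also be used without Theorem \ref{variance}. The rate is then weaker, but it holds for every set $S$.

\begin{thm}\label{process}
For every set $S$ of pairs, $d\big(X(S),\Po(\EE X(S))\big)\le Cn^{-1/4}$. Consequently, the random set of points $(k/N,j/n)$, where $(k,j)$ runs over the times and heights of the braids, converges in distribution to the Poisson process on $[0,1]^2$ with intensity
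$$\frac{128}{3\pi}\,\big(y(1-y)\big)^{3/2}\,dx\,dy.$$
\end{thm}

\begin{proof}
By Lemma \ref{triangles}, for $j\ne j'$ the events $j\in\TT_t$ and $j'\in\TT_t$ have covariance at most
$$C\binom L3^2\pi_j\pi_{j'}\Big(\frac1{|j-j'|^2}+\frac Ln\Big).$$
By (E1), every set $J$ of heights therefore satisfies
$$\binom L3^{-2}\Var|\TT_t\cap J|\le C\Big(\frac1{L^3n^2}+\frac L{n^5}\Big).$$
The sum \eqref{Lambda} has at most $n^2$ terms, and standard deviation is subadditive. Hence $\Var\Lambda\le C(n^2/L^3+L/n)$. We may assume that $n$ is large, and Proposition \ref{mixture} with $L=\lceil n^{3/4}\rceil$ gives the first statement.

If $j/n\to y\in(0,1)$, then \eqref{pi} gives
$$nN\pi_j\to\frac{24}{\Gamma(5/2)^2}\big(y(1-y)\big)^{3/2}=\frac{128}{3\pi}\big(y(1-y)\big)^{3/2},$$
and $nN\pi_j$ is bounded by (E1). So for every finite union of rectangles, the expected number of points converges to the integral of the intensity. By the first statement, the probability that it contains no point also converges to the corresponding Poisson probability. By Kallenberg's criterion \cite{kal}, these two facts imply convergence to the Poisson process.
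\end{proof}

We turn to the hyperoctahedral group. It has generators $s_0,s_1,\ldots,s_{n-1}$, where $s_1,\ldots,s_{n-1}$ generate $S_n$, the product $s_0s_1$ has order $4$, and $s_0$ commutes with the other generators. Its longest element has length $N=n^2$. A \emph{braid} is now a factor $j,j+1,j$ or $j+1,j,j+1$ with $1\le j\le n-2$. Let $X^*_n$ be the number of braids in a uniformly random reduced word for the longest element. Tenner \cite{tenB} proved that $\EE X^*_n=2-4/n$.

\begin{thm}\label{typeB}
We have $d(X^*_n,\Po(2))\le Cn^{-1/4}$.
\end{thm}

\begin{proof}
The description of triangles in Section \ref{erase} is unchanged for heights $j\ge1$. Apart from it, the proof of the bound in Theorem \ref{process} used only stationarity, the inequality $N\le n^2$, and (E1)--(E3). Stationarity holds because the longest element is central, so that its reduced words can be rotated cyclically. In view of Tenner's formula, it suffices to prove (E1)--(E3).

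Let $\tau$ be the shifted diagram of $(2n-1,\ldots,3,1)$, whose row $i$ occupies columns $i,\ldots,2n-i$. Its corners are $\s c_j=(n-j,n+j)$ for $0\le j\le n-1$. Put $\s e_j=(n-j-1,n+j)$, and define $R^1_j$ and $R^3_j$ as before. Haiman \cite{hai} proved that the sliding procedure of Section \ref{staircase} is a bijection from the standard shifted tableaux of shape $\tau$ to the reduced words for the longest element. So \eqref{first} still holds. The square $\s e_i$ again comes after $\s c_i$ and $\s c_{i+1}$, and every other non-corner comes after $\s e_0$ or after two of the squares $\s e_i$. Hence the events in Lemma \ref{estimates} have the same descriptions by ribbons as before, and only the hook products need to be estimated.

For a set $Q=\{q_1>\cdots>q_n\}$ of nonnegative integers, put
$$H[Q]=\frac{\prod_iq_i!}{\prod_{i<i'}(q_i-q_{i'})},\qquad H^*[Q]=H[Q]\prod_{i<i'}(q_i+q_{i'}).$$
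Then $H[Q]$ is the hook product of the ordinary diagram with rows $q_i-n+i$. The shifted diagram with rows $q_i$ has hook product $H^*[Q]$, and it has $(\sum q_i)!/H^*[Q]$ standard tableaux; see \cite{thr} and \cite[\S\S I.1, III.8]{mac}. For $Q=\{1,3,\ldots,2n-1\}$, the two diagrams are the staircase with $n$ rows and $\tau$. In both, removing a ribbon $R$ with $k\in\{1,3\}$ squares, with $l$ corners to its left and $r$ to its right, replaces the element $2l+k$ of $Q$ by $2l$.

So the ratio of shifted hook products before and after the removal is, by Lemma \ref{one},
$$\kappa_k\,\omega_k(l)\,\omega_k(r)\prod_{q\in Q\setminus\{2l+k\}}\Big(1+\frac k{2l+q}\Big).$$
Since $\sum_{q\in Q}(2l+q)^{-1}\le1+\frac12\log\frac{4n}{l+1}$, the last product is at most $C(n/(l+1))^{k/2}$. The whole ratio is thus at most $Cn^k$. It follows that removing $R$ multiplies the number of tableaux by at most $Cn^{-k}$, as it did for the staircase.

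For two ribbons with parameters $k,l$ and $k',l'$, where $l\ne l'$, the shifted analogue of $\gamma(R,R')$ is the ordinary one multiplied by
$$\frac{(\sigma+k)(\sigma+k')}{\sigma(\sigma+k+k')}\le1+\frac9{4(l-l')^2},\qquad\text{where }\sigma=2l+2l'.$$
With these two bounds, the proof of Lemma \ref{estimates} gives (E1)--(E3).
\end{proof}

\section{Final remarks}\label{final}

\subsection{} We do not expect the exponent in Theorem \ref{poisson} to be sharp. The variance of $X_n$ differs from its mean by $2/(N-2)$, which suggests that the true distance to $\Po(1)$ has order $n^{-2}$. Our loss comes from discarding the braids that are not dotted triangles.

\subsection{} Proposition \ref{conditional} can be read as an equality between the sizes of two sets. One consists of the reduced words that begin with a braid of height $j$. The other consists of such words with a second braid marked, a braid at time $3$ being counted twice. Our proof ends in a cancellation, and a bijection in the manner of \cite{kon} would explain it better.

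\subsection{} Theorem \ref{typeB} gives the limit law in type $B$, but we have no exact formula for the variance of $X^*_n$. An analogue of Section \ref{var} would have to account for the factors $010$ and $101$, which repeat a letter without being braids.

\begin{thebibliography}{99}

\bibitem{adhv} O.~Angel, D.~Dauvergne, A.~E.~Holroyd and B.~Vir\'ag, The local limit of random sorting networks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019), 412--440.

\bibitem{agh} O.~Angel, V.~Gorin and A.~E.~Holroyd, A pattern theorem for random sorting networks, \emph{Electron. J. Probab.} \textbf{17} (2012), no.~99.

\bibitem{ahrv} O.~Angel, A.~E.~Holroyd, D.~Romik and B.~Vir\'ag, Random sorting networks, \emph{Adv. Math.} \textbf{215} (2007), 839--868.

\bibitem{bhj} A.~D.~Barbour, L.~Holst and S.~Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.

\bibitem{ckp} I.~Ciocan-Fontanine, M.~Konvalinka and I.~Pak, The weighted hook length formula, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1703--1717.

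\bibitem{dau} D.~Dauvergne, The Archimedean limit of random sorting networks, \emph{J. Amer. Math. Soc.} \textbf{35} (2022), 1215--1267.

\bibitem{eg} P.~Edelman and C.~Greene, Balanced tableaux, \emph{Adv. Math.} \textbf{63} (1987), 42--99.

\bibitem{fg} S.~Fomin and C.~Greene, Noncommutative Schur functions and their applications, \emph{Discrete Math.} \textbf{193} (1998), 179--200.

\bibitem{frt} J.~S.~Frame, G.~de~B.~Robinson and R.~M.~Thrall, The hook graphs of the symmetric group, \emph{Canad. J. Math.} \textbf{6} (1954), 316--325.

\bibitem{gr} V.~Gorin and M.~Rahman, Random sorting networks: local statistics via random matrix laws, \emph{Probab. Theory Related Fields} \textbf{175} (2019), 45--96.

\bibitem{gnw} C.~Greene, A.~Nijenhuis and H.~S.~Wilf, A probabilistic proof of a formula for the number of Young tableaux of a given shape, \emph{Adv. Math.} \textbf{31} (1979), 104--109.

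\bibitem{hai} M.~D.~Haiman, Dual equivalence with applications, including a conjecture of Proctor, \emph{Discrete Math.} \textbf{99} (1992), 79--113.

\bibitem{ing} R.~E.~Ingram, Some characters of the symmetric group, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 358--369.

\bibitem{kal} O.~Kallenberg, \emph{Random Measures}, 3rd ed., Akademie-Verlag and Academic Press, 1983.

\bibitem{kon} M.~Konvalinka, The weighted hook length formula III: Shifted tableaux, arXiv:1006.4593 (2010).

\bibitem{mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{rei} V.~Reiner, Note on the expected number of Yang--Baxter moves applicable to reduced decompositions, \emph{European J. Combin.} \textbf{26} (2005), 1019--1021.

\bibitem{sag} B.~E.~Sagan, On selecting a random shifted Young tableau, \emph{J. Algorithms} \textbf{1} (1980), 213--234.

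\bibitem{stww} A.~Schilling, N.~M.~Thi\'ery, G.~White and N.~Williams, Braid moves in commutation classes of the symmetric group, \emph{European J. Combin.} \textbf{62} (2017), 15--34.

\bibitem{sta} R.~P.~Stanley, On the number of reduced decompositions of elements of Coxeter groups, \emph{European J. Combin.} \textbf{5} (1984), 359--372.

\bibitem{tenB} B.~E.~Tenner, On expected factors in reduced decompositions in type $B$, \emph{European J. Combin.} \textbf{28} (2007), 1144--1151.

\bibitem{tenC} B.~E.~Tenner, On the expected number of commutations in reduced words, \emph{Australas. J. Combin.} \textbf{62} (2015), 147--154.

\bibitem{thr} R.~M.~Thrall, A combinatorial problem, \emph{Michigan Math. J.} \textbf{1} (1952), 81--88.

\end{thebibliography}

\end{document}
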